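# Exact semiclassical limit of resonance eigenfunctions for a chaotic map with partial escape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonance eigenfunctions of chaotic systems with partial escape are believed to converge to a conditionally invariant measure fixed by their decay rate. The existing proposals for this measure rest on numerics or on random models. In this paper we determine the limit rigorously in a deterministic system, the quantized cat map with a smooth reflectivity peaked at a fixed point. For an open set of such reflectivities and explicit sequences of Planck's constant, the longest-lived eigenfunction converges to a measure with a product structure along the stable and unstable directions. The weight defining this measure is a convergent series over interfering homoclinic orbits. The limiting decay rate can lie below, above, or exactly at the natural decay rate. Even in the last case the limit is singular to the natural measure, and an analogous statement holds for the inverse measure. We also exhibit one system in which two sequences of Planck's constant give the same decay rate and mutually singular limits.

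## I. Introduction

A basic question of quantum chaos is which classical measures describe eigenfunctions as Planck's constant $h$ tends to zero. In closed chaotic systems almost all eigenfunctions become uniform [1]. Exceptions exist for quantized cat maps at special values of $h$ [2].

In open systems, such as optical microcavities [3], eigenfunctions decay. Their semiclassical limits are conditionally invariant measures (c-measures) with the same decay rate [4]. There are many c-measures for a given rate [5], so this property does not identify the limit.

For full escape, the support of the limit and its weight on the preimages of the opening are known [6]. Complete limit measures have been obtained for the Walsh-quantized baker map, a solvable model in which a tensor product replaces the Fourier transform [4,7]. There the limit is unique at the edges of the spectrum and nonunique inside. These are the closest rigorous predecessors of our results.

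For partial escape, the rigorous results concern decay rates [8–10] and constraints on localization [11]. The longest-lived eigenfunctions are commonly described by the natural measure $\mu_{\rm nat}$, which has decay rate $\gamma_{\rm nat}$ [12]. Clauß, Altmann, Bäcker, and Ketzmerick [13] introduced product measures $\mu_\xi$ connecting $\mu_{\rm nat}$ to the inverse measure $\mu_{\rm inv}$. Their numerics support the conjecture that these two measures are the limits at $\gamma_{\rm nat}$ and $\gamma_{\rm inv}$, and show deviations in between. Building on a locally randomized model [14], Ketzmerick, Lorenz, and Schmidt [15] conjectured a limit measure for every decay rate, which equals $\mu_{\rm nat}$ at $\gamma_{\rm nat}$. They also expect no decay rates below $\gamma_{\rm nat}$ to survive as $h\to0$. To our knowledge, no limit measure has been rigorously identified for the ordinary quantization of a smooth chaotic map with nontrivial partial escape.

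In this paper we identify such limits for the longest-lived eigenfunction of cat maps and, by time reversal, for the shortest-lived one. The product structure of Ref. [13] turns out to be exact, provided that the power of the reflectivity used there is replaced by an interference weight, which we compute. It follows that no measure depending only on the classical system and the decay rate can describe all sequences of resonance eigenfunctions. As in Ref. [2], we use arithmetically special values of $h$. We make no claim about typical $h$ or about averages over many resonances.

Section II defines the system and Sec. III constructs the classical measures. Section IV states the limit theorem and derives its consequences, and Sec. V concludes. The remaining proofs are in the appendices.

## II. Resonances of a cat map with partial escape

Write $\mathbf e(x)=\exp(2\pi i x)$. For an integer $s\ge3$ we consider the map
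$$M(q,p)=(sq+p,\,-q)$$
on the torus $\Gamma=\mathbb R^2/\mathbb Z^2$. Its expansion factor $\Lambda>1$ satisfies $\Lambda+\Lambda^{-1}=s$, and we put $\Delta=\Lambda-\Lambda^{-1}$. We choose a fixed point $x_0=(q_0,-q_0)$, where $(s-2)q_0\in\mathbb Z$, and write $\tilde q=q-q_0$.

For even $N=1/h$, states are 1-periodic functions on $N^{-1}\mathbb Z$, with $\|\psi\|^2=N^{-1}\sum_{q \bmod 1}|\psi(q)|^2$. The standard quantization [16] and the quantum map with escape are
$$\tilde{\mathcal U}\psi(q)=\frac1{\sqrt N}\sum_{q'\bmod 1}\mathbf e\big(N[\tfrac s2q'^2-qq']\big)\psi(q'),\qquad \mathcal U=\tilde{\mathcal U}\,r(\hat q).\tag{1}$$
The classical reflectivity is $R=|r|^2$. An eigenvalue $z$ of $\mathcal U$ has decay rate $\gamma=-\log|z|^2$. Normalized states *converge to* $\mu$ if the expectation values of all Weyl operators converge to the Fourier coefficients of $\mu$. Equivalently, their Husimi distributions converge weakly to $\mu$.

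We take reflection amplitudes of the form
$$r=f\vartheta,\qquad \vartheta(q)=\sum_{n\in\mathbb Z}g(q+n),\qquad g(q)=e^{-\pi\kappa\tilde q^2},\tag{2}$$
where $f(q)=\sum_{a\in\mathbb Z}f_a\,\mathbf e(a\tilde q)$ and $f_0=1$. The dimensions are
$$N=\Lambda^k+\Lambda^{-k}+\ell,\qquad k\in6\mathbb N,\tag{3}$$
with a fixed even integer $\ell$. Throughout we assume
$$\kappa\ge\kappa_0,\qquad \|f-1\|:=\sum_{a\ne0}|f_a|(1+|a|)^4\le c_0\kappa^{-2},\tag{4}$$
where $\kappa_0$ is large and $c_0>0$ is small, depending only on $s$ and $\ell$.

The function $r$ is independent of $h$ and has no zeros. Multiplying it by a constant, for example to achieve $R\le1$, shifts all classical and quantum decay rates equally. Up to this normalization, Eq. (4) admits a full $C^5$ neighborhood of $\vartheta$.

Two observations explain these choices.

* The kernel $G_d=\Lambda^{-|d|}/\Delta$ inverts the operator $(y_t)\mapsto(sy_t-y_{t-1}-y_{t+1})$. Finitely supported integer sequences $m$ label orbits $\tilde q_t=(Gm)_t$ homoclinic to $x_0$ [17]. The product of $g$ along such an orbit is
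$$e^{-\pi\kappa\|Gm\|^2}\le e^{-c\kappa\|m\|^2},\qquad c:=\pi/(s+2)^2,\tag{5}$$
so the nonzero symbols form a dilute gas.

* The quantum phase of the orbit is $\mathbf e(-\frac N2\langle m,Gm\rangle)$. Let $n_j=(\Lambda^j-\Lambda^{-j})/\Delta$ for $j\ge0$ and $n_j=0$ for $j<0$. Direct substitution gives
$$NG_d=G_{d-k}+G_{d+k}+\ell G_d+n_{k-|d|}.\tag{6}$$
The recurrence $y_{j+1}=sy_j-y_{j-1}$ shows that the $n_j$ are integers, that $n_k$ and $N$ are even, and that $N\equiv2+\ell \pmod{s-2}$. Hence the last term of Eq. (6) drops out of the phase. Symbols interact appreciably only at time differences near $0$ and near the Ehrenfest time $k$.

Winding the time axis into a helix with $k$ steps per turn, as in Ref. [18], therefore gives a dilute two-dimensional lattice gas with exponentially decaying interactions.

## III. Classical c-measures

A measure $\mu$ is a c-measure with decay rate $\gamma$ if $M_*(R\mu)=e^{-\gamma}\mu$. We first extend the construction of Ref. [13] to arbitrary weights, and then specify the weight selected by the quantum map.

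### A. Product measures for an arbitrary weight

For a real Hölder function $\phi$ on $\Gamma$ let
$$S_n\phi=\sum_{t=0}^{n-1}\phi\circ M^t,\qquad P(\phi)=\lim_{n\to\infty}\frac1n\log\int_\Gamma e^{S_n\phi}\,dx .$$
Thus $P$ is the topological pressure minus $\log\Lambda$. We denote the equilibrium state of $\phi$ by $\rho_\phi$ [19,20]. Define
$$\mu^\phi(dx)=\lim_{n\to\infty}\frac1{\mathcal N_n}\prod_{t=1}^{n}R(M^{-t}x)\prod_{t=-n}^{n-1}e^{\phi(M^tx)}\,dx,\tag{7}$$
where $\mathcal N_n$ normalizes the total mass. The choice $\phi=-\xi\log R$ gives $\mu_\xi$. In particular, $\phi=0$ gives $\mu_{\rm nat}$ and $\phi=-\log R$ gives $\mu_{\rm inv}$.

**Proposition 1.** *The weak limit (7) exists and has full support. It is a c-measure with decay rate and information dimension*
$$\gamma^\phi=P(\phi)-P(\phi+\log R),\qquad D_1=\frac{h_{\rm KS}(\rho_\phi)+h_{\rm KS}(\rho_{\phi+\log R})}{\log\Lambda},\tag{8}$$
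*where $h_{\rm KS}$ is the Kolmogorov–Sinai entropy. If $\phi-\phi'$ is not constant on the fixed points of $M$, then $\mu^\phi$ and $\mu^{\phi'}$ are mutually singular.*

This is an application of standard thermodynamic formalism, see Appendix A. Related constructions of invariant Gibbs measures are given in Ref. [21].

### B. The interference weight

A *particle* is a site $(t,i)\in\mathbb Z\times\mathbb N_0$ together with a label $\sigma=(m,a)\in\mathbb Z^2\setminus\{0\}$. A finite set $Y$ of particles on distinct sites defines sequences $m_i=(m_{t,i})_t$ and $a_i=(a_{t,i})_t$ in each row $i$, with zeros on the empty sites. Its weight is
$$W(Y)=\prod_{t,i}f_{a_{t,i}}\,\mathbf e\big(-(2+\ell)q_0m_{t,i}\big)\prod_{i\ge0}e^{-\pi\kappa\|Gm_i\|^2}\,\mathbf e\big(\langle a_i-\tfrac\ell2m_i-m_{i+1},Gm_i\rangle\big).\tag{9}$$
We set $W=0$ if two particles share a site.

A *cluster* $\mathcal C$ is a sequence of $n\ge1$ particles. Its connected weight is
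$$w(\mathcal C)=\frac1{n!}\sum_{\{Y_1,\dots,Y_l\}}(-1)^{l-1}(l-1)!\,W(Y_1)\cdots W(Y_l),\tag{10}$$
summed over all partitions of its $n$ entries. We define
$$\varphi(x)=\sum_{\mathcal C}w(\mathcal C)\Big[\mathbf e\Big(-\sum m\,\tilde q(M^tx)\Big)-1\Big],\qquad \phi_*=2\,{\rm Re}\,\varphi.\tag{11}$$
The outer sum runs over the clusters whose rightmost occupied site in row $0$ is $(0,0)$. The inner sum runs over the particles of $\mathcal C$ in row $0$. We write $\mu_*=\mu^{\phi_*}$ and $\gamma_*=\gamma^{\phi_*}$.

The two homoclinic orbits $\tilde q_t=\pm G_t$ have the amplitudes
$$w_\pm=\epsilon\;\mathbf e\Big(\mp(2+\ell)q_0-\frac{\ell}{2\Delta}\Big)\prod_{t\in\mathbb Z}\frac{f(q_0\pm G_t)}{f(q_0)},\qquad\epsilon=e^{-\pi\kappa s/\Delta^3}.\tag{12}$$

**Proposition 2.** *The series (11) converges absolutely to a Hölder function. If $s\ge7$, there is $\beta>0$ such that, uniformly under Eq. (4),*
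$$\phi_*=2\,{\rm Re}\big[(\bar w_++w_-)(\mathbf e(\tilde q)-1)\big]+(D-D\circ M)+O(\epsilon^{1+\beta})\tag{13}$$
*with a continuous function $D$, and*
$$\gamma_*=\gamma_{\rm nat}-2\,{\rm Re}(w_++w_-)+O(\epsilon^{1+\beta}).\tag{14}$$

The proof is in Appendix B. The correction (14) is linear in the amplitudes, whereas the classical intensities of these orbits are of order $\epsilon^2$.

## IV. Quantum-classical comparison

### A. Semiclassical limit

**Theorem 1.** *Let $s\ge3$, let $r$ satisfy Eqs. (2) and (4), and let $N$ run through the sequence (3). For all large $k$ the quantum map $\mathcal U$ has exactly one eigenvalue of maximal modulus, and this eigenvalue is algebraically simple. As $k\to\infty$, its decay rate converges to $\gamma_*$ and its eigenfunction converges to $\mu_*$.*

The proof is in Appendix C. The reflectivity is held fixed in this limit, and no randomness or averaging is involved. The eigenfunction in Theorem 1 is the quantum steady state, since it dominates the long-time evolution of every initial state outside a hyperplane. Equation (8) gives the information dimension of its limit.

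### B. Comparison with the conjectured measures

**Theorem 2.** *Let $\kappa$ be sufficiently large.*

*(a) If $s\ge7$, then $\mu_*$ is singular to $\mu_\xi$ for every $\xi\in\mathbb R$.*

*For the following statements let $s=10$, $q_0=1/8$, and $f=1+b\sin2\pi\tilde q$ with real $|b|\le b_0:=c_0\kappa^{-2}/16$. Then $r$ is positive and analytic.*

*(b) For $\ell=4$, each of the cases $\gamma_*<\gamma_{\rm nat}$, $\gamma_*=\gamma_{\rm nat}$, and $\gamma_*>\gamma_{\rm nat}$ occurs for some $b$.*

*(c) For some $b$, the sequences $\ell=0$ and $\ell=4$ have the same limiting decay rate and mutually singular limit measures.*

*Proof.* Equation (12) gives
$$\bar w_++w_-=2\epsilon\,\mathbf e((2+\ell)q_0)\big[\cos(\pi\ell/\Delta)+O(\kappa^{-2})\big].\tag{15}$$
The cosine is nonzero because $\Delta$ is irrational.

Consider the five fixed points $\tilde q=j/(s-2)$, $|j|\le2$. On them the functions $1$, $\tilde q^2$, $\cos2\pi\tilde q$, and $\sin2\pi\tilde q$ are linearly independent. This follows from parity and from $(1-\cos2\theta)/(1-\cos\theta)<4$ for $\theta=2\pi/(s-2)$. As $\kappa\to\infty$, the function $-\log R/(2\pi\kappa)$ tends to $\tilde q^2$ on these points. By Eqs. (13) and (15), $\phi_*/\epsilon$ tends to a nonzero first harmonic plus a constant. For large $\kappa$, therefore, $\phi_*+\xi\log R$ is nonconstant on the fixed points for every $\xi$. Proposition 1 gives (a).

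In the example, the product in Eq. (12) is real and equals $1\pm B_0b+O(b^2)$, with $B_0=\sum_t\sin2\pi G_t>0$. For $\ell=0$ both $w_\pm$ are purely imaginary. For $\ell=4$ their phase factors are $\pm i\,e^{-i\pi/\sqrt6}$. Equation (14) yields
$$\gamma_*^{(\ell=0)}-\gamma_{\rm nat}=O(\epsilon^{1+\beta}),$$
$$\gamma_*^{(\ell=4)}-\gamma_{\rm nat}=-4\epsilon\big[B_0b\sin(\pi/\sqrt6)+O(b^2)\big]+O(\epsilon^{1+\beta}).$$
Since $\epsilon^\beta\ll b_0\ll1$, both $\gamma_*^{(4)}-\gamma_{\rm nat}$ and $\gamma_*^{(4)}-\gamma_*^{(0)}$ are positive at $b=-b_0$ and negative at $b=b_0$. They are continuous in $b$, because the series (11) converges uniformly and $P$ is Lipschitz in the supremum norm. Each of them therefore has a zero.

Finally, the leading terms of Eq. (15) are $2i\epsilon$ for $\ell=0$ and $-2i\epsilon\cos(\pi/\sqrt6)$ for $\ell=4$. The difference of the two weights is thus nonconstant on the fixed points, and the two measures are mutually singular. ∎

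Parts (a) and (b) give eigenfunctions whose decay rates tend to $\gamma_{\rm nat}$ and whose limit is singular to $\mu_{\rm nat}$. This disproves the conjectures of Refs. [13,15] as statements about all sequences of eigenfunctions. Part (c) rules out any other formula for the limit in terms of $M$, $R$, and $\gamma$ alone.

Decay rates below $\gamma_{\rm nat}$ persist already in the simplest case. For $s\ge7$, $f=1$, and $q_0=\ell=0$, Eq. (14) reads $\gamma_*=\gamma_{\rm nat}-4\epsilon+O(\epsilon^{1+\beta})$.

### C. Short-lived eigenfunctions

Let $\mathcal U'$ be the quantum map with amplitude $1/\bar r$, and let $\mathcal F$ be the discrete Fourier transform in Eq. (1). Then
$$\overline{\mathcal U'^{-1}}=\mathcal F^{-1}\mathcal U\mathcal F .$$
Hence $\psi\mapsto\overline{\mathcal F^{-1}\psi}$ maps the longest-lived eigenfunction of $\mathcal U$ to the shortest-lived one of $\mathcal U'$, and changes the sign of the decay rate.

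On phase space this operation is $\mathcal T(q,p)=(-p,-q)$, which satisfies $\mathcal TM\mathcal T=M^{-1}$ and $R\circ\mathcal T=R\circ M^{-1}$. It maps $\mu^\phi$ to the measure (7) with reflectivity $1/R$ and weight $\phi\circ\mathcal T+\log R$. In particular, it maps the natural measure of $R$ to the inverse measure of $1/R$.

Theorems 1 and 2 therefore carry over to the shortest-lived eigenfunction for reflectivities proportional to $1/R$. Its decay rate can converge exactly to $\gamma_{\rm inv}$ while its limit is singular to $\mu_{\rm inv}$.

## V. Conclusions

We have determined the semiclassical limit of the extremal resonance eigenfunction for an open set of reflectivities in a smooth, deterministic chaotic system. The limit has the product form proposed in Ref. [13], with $R^{-\xi}$ replaced by $e^{\phi_*}$. The weight $\phi_*$ contains the action phases of homoclinic orbits. These survive as $h\to0$ and change both the measure and its decay rate.

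The proof requires a sharply peaked reflectivity and the sequences (3), and it treats one resonance for each $h$. Whether the measures of Ref. [15] describe most resonances, or typical values of $h$, remains open. Theorem 2 shows that any such statement must allow exceptions, even at $\gamma_{\rm nat}$ and $\gamma_{\rm inv}$.

## Appendix A: Product measures

**Lemma 1.** *Let $\phi_1,\phi_2$ be real Hölder functions, and let $dx$ be area on $\Gamma$ or length on a compact unstable segment. As $n,n'\to\infty$, the image of*
$$\exp\big[S_n\phi_1(x)+S_{n'}\phi_2(M^nx)-nP(\phi_1)-n'P(\phi_2)\big]\,dx$$
*under $x\mapsto(x,M^nx,M^{n+n'}x)$ converges weakly to a product $\nu\otimes\mu\otimes\nu'$. The measure $\nu$ is finite and has the same support as $dx$. The measures $\mu$ and $\nu'$ are probability measures independent of the choice of $dx$.*

*Proof.* A Markov partition codes $M$ as a mixing subshift, which we also call $M$. By Sinai's lemma and the Ruelle–Perron–Frobenius theorem [19, Lemma 1.6 and Theorem 1.7], we can write $\phi_i=\phi_i^++D_i-D_i\circ M$. Here $D_i$ is continuous, $\phi_i^+$ depends only on the symbols at times $t\ge0$, and the operator
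$$\mathsf T_iA(x)=\Lambda^{-1}\sum_{Mx'=x}e^{\phi_i^+(x')-P(\phi_i)}A(x')$$
on one-sided sequences satisfies $\mathsf T_i^nA\to\rho_{\phi_i}(A)$ uniformly for continuous $A$.

The $D_i$ only multiply the three marginals by positive continuous functions. It therefore suffices to treat the $\phi_i^+$ and test functions $A_0\otimes A_1\otimes A_2$ whose factors depend on the symbols at times $|t|\le l$.

On a Markov rectangle, or on an unstable segment crossing one completely, $dx$ is the product of a measure on pasts and the unstable length $dx^+$ on futures. The shift expands $dx^+$ by $\Lambda$. Let $\bar A_0$ be $A_0$ integrated over the past. The integral in question equals
$$\int\mathsf T_2^l\Big[(A_2\circ M^l)\,\mathsf T_2^{n'-l}\,\mathsf T_1^l\big[(A_1\circ M^l)\,\mathsf T_1^{n-l}\bar A_0\big]\Big]dx^+,$$
and it converges to
$$\rho_{\phi_1}(\bar A_0)\;\rho_{\phi_2}\big(\mathsf T_1^l[A_1\circ M^l]\big)\int\mathsf T_2^l[A_2\circ M^l]\,dx^+.\tag{A1}$$
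This has the stated form. A general unstable segment lies in a finite union of complete crossings. Equilibrium states have no atoms, so the limit can be restricted to it. ∎

*Proof of Proposition 1.* Take $\phi_1=\phi+\log R$ and $\phi_2=\phi$. For area, the middle marginal in Lemma 1 is the approximant in Eq. (7) up to normalization, so $\mu=\mu^\phi$. One step of the map with escape sends the middle marginal with indices $(n,n')$ to $e^{P(\phi_1)-P(\phi_2)}$ times that with indices $(n+1,n'-1)$. This gives conditional invariance and the rate $\gamma^\phi$.

By Eq. (A1) and the Gibbs property, the mass of an admissible cylinder on the times $[-n,n)$ equals, up to bounded factors, the $\rho_{\phi_1}$-mass of its past word times the $\rho_{\phi_2}$-mass of its future word. This gives full support. By the Shannon–McMillan–Breiman theorem, the partition into these cylinders has entropy $n[h_{\rm KS}(\rho_{\phi_1})+h_{\rm KS}(\rho_{\phi_2})]+o(n)$. Each cylinder meets a bounded number of grid boxes of side $\Lambda^{-n}$, and conversely. The formula for $D_1$ follows.

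The same bound shows that the forward time averages of $\mu^\phi$-almost every point are given by $\rho_\phi$. We have $\rho_\phi=\rho_{\phi'}$ only if $\phi-\phi'$ is a constant plus a coboundary [19, Proposition 4.5], and such a function is constant on the fixed points. This proves the last statement. ∎

## Appendix B: Cluster expansion

### 1. Convergence

We use two sets of sites. Each carries a metric $d$ and an interaction distance $d_1\ge d$.

* On the half-plane $\mathbb Z\times\mathbb N_0$, $d$ is the $\ell^1$ distance. We set $d_1=d$ for equal or adjacent rows and $d_1=\infty$ otherwise.
* On the helix $\mathbb N$, $d$ is the graph distance in $\mathbb Z$ with steps $\pm1$ and $\pm k$. We set $d_1(j,l)=\min\{|j-l|,\,1+||j-l|-k|\}$.

In both cases at most $6(1+t)$ sites lie within $d_1$-distance $t$ of a given site. Put $\eta=\frac12\log\Lambda$. The letter $C$ denotes constants depending only on $s$ and $\ell$.

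**Lemma 2.** *Let $W$ be a product of one-particle factors and pair factors $e^{-V}$, with $W=0$ if two sites coincide. Suppose that functions $\zeta\ge0$ and $L\ge3$ of the labels satisfy*
$$|W(Y)|\le\prod_Y\zeta(\sigma),\qquad |V|\le L(\sigma)L(\sigma')e^{-\eta d_1}\ \text{ on distinct sites}.$$
*There is $\Sigma_0\in(0,1)$, depending only on $\eta$, such that $\sum_\sigma\zeta L^4\le\Sigma_0$ implies the following. On every finite set of sites, $\sum_YW(Y)=\exp\sum_{\mathcal C}w(\mathcal C)$, with $w$ defined by Eq. (10). Moreover $|w|\le\bar w$, where $\bar w$ depends only on $\zeta$, $L$, and $d_1$, and for every site $j$*
$$\sum_{\mathcal C\ni j}\bar w(\mathcal C)\,e^{\|\mathcal C\|}\le1,\qquad\|\mathcal C\|:=\frac\eta2\,{\rm diam}\,\mathcal C+\sum_{\mathcal C}\log L(\sigma).\tag{B1}$$

*Proof.* The quantity $n!\,w$ is the product of the one-particle factors times the sum of $\prod(e^{-V}-1)$ over connected graphs. We use the tree-graph bound of Procacci and Yuhjtman [22] in the complex form of Ref. [23]. It states that if $b_i\ge0$ and $\sum_{i<j\in I}{\rm Re}\,V_{ij}\ge-\sum_{i\in I}b_i$ for all subsets $I$, then
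$$\Big|\sum_{\rm connected}\prod_{ij}(e^{-V_{ij}}-1)\Big|\le e^{\sum b_i}\sum_{\rm trees}\prod_{ij}\big|1-e^{-|{\rm Re}V_{ij}|+i\,{\rm Im}V_{ij}}\big|.$$
Coinciding sites are included by letting $V\to+\infty$. We take $e^{b_i}$ to be $\zeta$ divided by the modulus of the one-particle factor, omitting particles for which that factor vanishes.

An edge contributes at most $\min(2,|V|)\le2e^{-\theta}$, where $\theta=(\eta d_1-\log L-\log L')_+$. So we may take
$$\bar w=\frac1{n!}\prod\zeta\sum_{\rm trees}\prod2e^{-\theta}.$$
Following a path in the tree gives $\eta\,{\rm diam}\,\mathcal C\le\sum\theta+2\sum\log L$. Thus $\bar w\,e^{\|\mathcal C\|}$ is bounded by the same expression with vertex factors $\zeta L^2$ and edge factors $2e^{-\theta/2}$.

The sum of an edge factor over the position of its second particle is at most $C(\log L+\log L')\le CL'\log L$. For small $\Sigma_0$ it follows that
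$$\sum_{\text{second particle}}2e^{-\theta/2}\,\zeta'L'^2\cdot L'\le\log L .$$
This is a condition of Kotecký–Preiss type [24]. The sum over labeled trees of depth at most $n+1$ attached to a given root is the exponential of the sum over one child carrying trees of depth at most $n$. By induction it is at most $L$. Summing over the label of the root bounds the left side of Eq. (B1) by $\sum\zeta L^3\le1$. The exponential formula is Mayer's formal identity, which now converges absolutely. ∎

### 2. Proof of Proposition 2

By Eq. (5), the weight (9) satisfies the hypotheses of Lemma 2 with
$$\zeta=|f_a|e^{-c\kappa m^2},\qquad L=C\sqrt\kappa\,(1+|m|+|a|).\tag{B2}$$
The smallness condition follows from Eq. (4). The bracket in Eq. (11) is bounded by $2$ and has Lipschitz constant at most $Ce^{4\|\mathcal C\|}$. By Eq. (B1), the series converges in the Hölder norm with exponent $1/4$.

Now multiply the weight of each particle by $\tau^{m^2}$. Lemma 2 still applies for complex $|\tau|\le\kappa^{-3}e^{c\kappa}$, so $\varphi$ is analytic in this disk and bounded by $2$. It vanishes at $\tau=0$. By Cauchy's estimate, its value at $\tau=1$ equals its linear coefficient up to $O(\kappa^6e^{-2c\kappa})$. This error is $O(\epsilon^{1+\beta})$ whenever $4(s-2)^3>s^2(s+2)$, which holds for $s\ge7$.

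The linear coefficient comes from clusters with exactly one particle with $m\ne0$, which has $m=\pm1$ and lies in row $0$. It has the form
$$\sum_\pm\sum_{t\le0}c_t^\pm\,[\mathbf e(\mp\tilde q\circ M^t)-1],$$
with exponentially decaying $c_t^\pm$. Up to a continuous coboundary we may replace $M^t$ by the identity.

By translation invariance, $\sum_tc_t^\pm$ is the sum over such clusters with this particle at $(0,0)$. Differentiating the exponential formula at $\tau=0$ identifies it with the infinite-volume limit of the ratio of $\sum_aW$ for $m=\pm\delta_{(0,0)}$ to $\sum_aW$ for $m=0$. The sums over $a$ reconstruct $f$, and $\sum_tG_t^2=s/\Delta^3$. The ratio is therefore $w_\pm$, which proves Eq. (13).

Let $\phi_{\rm h}$ be the first term in Eq. (13). The pressure is unchanged by coboundaries, Lipschitz in the supremum norm, and analytic on Hölder functions [20]. Hence
$$P(\phi_*)=\int\phi_{\rm h}\,dx+O(\epsilon^{1+\beta})=-2\,{\rm Re}(w_++w_-)+O(\epsilon^{1+\beta}).$$
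To obtain Eq. (14), it remains to show that for both $\phi=0$ and $\phi=\phi_{\rm h}$
$$P(\phi+\log R)=\log[R(q_0)/\Lambda]+O(e^{-2c\kappa}).\tag{B3}$$

On $|\tilde q|\le1/2$ the function $\log(\vartheta/g)$ is even, convex, and lies between $0$ and $\log3$. Therefore $Re^\phi\le R(q_0)\exp(-2\pi\kappa\tilde q^2+C|\tilde q|)$.

An orbit of period $n$, with $\tilde q_t\in[-\frac12,\frac12)$, is determined by the integers $m_t=s\tilde q_t-\tilde q_{t-1}-\tilde q_{t+1}$. They satisfy $\sum\tilde q_t^2\ge\sum m_t^2/(s+2)^2$ and $\sum|\tilde q_t|\le\sum|m_t|$. Thus
$$R(q_0)^n\le\sum_{M^nx=x}e^{S_n(\phi+\log R)(x)}\le R(q_0)^n\Big(\sum_{m\in\mathbb Z}e^{-2c\kappa m^2+C|m|}\Big)^n,$$
where the lower bound is the term $x=x_0$. The exponential growth rate of the middle sum is the topological pressure [20]. This proves Eq. (B3). ∎

## Appendix C: Proof of Theorem 1

We fix $\kappa$ and $f$ and take $k$ large.

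### 1. Lift to the line

For a rapidly decaying function $\Psi$ and $q\in\mathbb R$ define
$$\mathcal L\Psi(q)=\frac{g(q)}{\sqrt N}\sum_{q'\in N^{-1}\mathbb Z}\mathbf e\big(N[\tfrac s2q'^2-qq']\big)f(q')\Psi(q').$$
Let $\Pi\Psi=\sum_n\Psi(\cdot+n)$, restricted to $N^{-1}\mathbb Z$. On this lattice $\mathcal L\Psi=g\,\tilde{\mathcal U}f\,\Pi\Psi$.

For a torus state $\psi$ put $E\psi=\mathcal L(g\psi)\in L^2(\mathbb R)$. On the lattice $E\psi=g\,\mathcal U\psi$. Hence $E$ is injective, and
$$\mathcal LE=E\,\mathcal U,\qquad\mathcal L^2=E\,\tilde{\mathcal U}f\,\Pi.\tag{C1}$$

We introduce canonical coordinates along the unstable and stable directions,
$$(q,p)=x_0+u\,(1,-\Lambda^{-1})+v\,(-1,\Lambda)/\Delta .$$
Let $X(u)\in\Gamma$ be the point with coordinates $(u,0)$, so that $M^tX(u)=X(\Lambda^tu)$. With $\hat p=(2\pi iN)^{-1}\partial_q$, the unitary operator
$$\mathcal V=\mathbf e\Big(-\frac{N\hat p^2}{2\Delta}\Big)\,\mathbf e\Big(N\Big[q_0\tilde q+\frac{\tilde q^2}{2\Lambda}\Big]\Big)$$
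transforms to the $u$ representation, once the variable $\tilde q$ is renamed $u$. In this representation $\mathbf e(\tau\hat v)$ shifts the argument by $\tau/N$.

### 2. Exact iteration

Define $\lambda$ by $\lambda+\lambda^{-1}=s+i\kappa/N$ and $|\lambda|>1$. Then $|\lambda|\ge\Lambda$, ${\rm Im}\,\lambda>0$, and $N(\lambda-\Lambda)\to i\kappa\Lambda/\Delta$. Put $\delta=\lambda-\lambda^{-1}$ and $\delta'=\lambda-\Lambda^{-1}$. For $y\in\mathbb C$ let
$$\Psi_y(q)=\mathbf e\Big(N\Big[\frac{\lambda-s}2\tilde q^2-(q_0+y)\tilde q+\frac{y^2}{2\delta}\Big]\Big).$$

We expand $f$ in the definition of $\mathcal L$ and apply Poisson summation, writing the summation index as $m+(s-2)q_0$. With $J=m-a/N$, the Gaussian integrals give
$$\mathcal L\Psi_y=z_0\sum_{m,a}f_a\,\mathbf e\Big(-N\Big[q_0m+\frac{J^2+2Jy}{2\delta}\Big]\Big)\Psi_{(y+J)/\lambda},\tag{C2}$$
where $z_0$ is a constant of modulus $|\lambda|^{-1/2}$. Free propagation of a Gaussian gives
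$$\mathcal V\Psi_y(u)=\Phi_0(u)\,\mathbf e\Big(N\Big[-\frac\Delta{\delta'}yu+\Big(\frac1\delta-\frac1{\delta'}\Big)\frac{y^2}2\Big]\Big),$$
with $\Phi_0(u)=(\Delta/\delta')^{1/2}\,\mathbf e\big(N(\lambda-\Lambda)\Delta u^2/(2\delta')\big)$. As $k\to\infty$, $\Phi_0$ converges to a fixed Gaussian.

We iterate Eq. (C2), numbering the steps backward from the last one. This yields
$$\mathcal V\mathcal L^n\Psi_0=z_0^n\,\Phi_0\,Z_n,\qquad Z_n(u)=\sum_{m,a\in\mathbb Z^n}W^u(m,a),$$
$$W^u=\mathbf e\big(-\tfrac12\langle J,QJ\rangle\big)\prod_{j=1}^nf_{a_j}\,\mathbf e(-Nq_0m_j-\alpha_jJ_ju),\tag{C3}$$
where
$$\alpha_j=\frac{N\Delta}{\delta'}\lambda^{-j},\qquad Q_{jl}=\frac N\delta\lambda^{-|j-l|}-N\Big(\frac1\delta-\frac1{\delta'}\Big)\lambda^{-j-l}.$$
Taylor expansion in $i\kappa/N$, using $\partial_sG=-G^2$ and Cauchy's estimate, gives
$$\alpha_j=\Lambda^{k-j}+O(\kappa\Lambda^{-j/2}),\qquad Q_{jl}=NG_{j-l}-i\kappa K_{jl}+O(\kappa^2N^{-1}\Lambda^{-|j-l|/2}),\tag{C4}$$
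with
$$K_{jl}=(G^2)_{j-l}-\frac{\Lambda^{-j-l}}{\Lambda\Delta^3}=\sum_{t\ge0}G_{t-j}G_{t-l}.$$

For $j\ge1$ we have $J_j=s(GJ)_j-(GJ)_{j-1}-(GJ)_{j+1}$, so $\langle J,KJ\rangle\ge\|J\|^2/(s+2)^2$. For real $|u|\le2/\kappa$ it follows that $|W^u|\le\prod\zeta$, where
$$\zeta=|f_a|\exp\big(-\tfrac12c\kappa J^2+C|J|\big).$$

In the term $Nm_jm_lG_{j-l}$ we drop the integer part given by Eq. (6), which leaves $W^u$ unchanged. The pair potential then satisfies the bound of Lemma 2 on the helix, with $L$ as in Eq. (B2). Since $|m|\le|J|+|a|$,
$$\sum_\sigma\zeta L^4\le C\kappa^2\big(e^{-c\kappa/2}+\|f-1\|\big).$$
By Eq. (4), Lemma 2 therefore applies uniformly in $n$, $k$, and $|u|\le2/\kappa$. We denote the connected weights by $w^u$.

### 3. The leading resonance

Define
$$F_j(u)=\sum_{\min\mathcal C=j}[w^u(\mathcal C)-w^0(\mathcal C)],\qquad F=\sum_{j\ge1}F_j,$$
where $\min\mathcal C$ is the smallest occupied site. We have $w^u=w^0\,\mathbf e(-u\sum_{\mathcal C}\alpha_lJ)$. Integrating the $u$ derivative and using Eq. (B1) gives
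$$\sum_{\min\mathcal C=j}|w^u-w^0|\le CN\Lambda^{-j}.\tag{C5}$$

Fix $k$ and start the iteration from $\Psi_y$ with real $y$. Then $\Phi_0$ is replaced by $\mathcal V\Psi_{\lambda^{-n}y}$. In addition, the particle at $j$ acquires a factor $\exp[J_jy\,O(N\Lambda^{j-n})]$ independent of $u$. For $|y|$ small enough, depending on $k$, the preceding bounds persist.

Consider the cluster sum for $\log[Z_n(u)/Z_n(0)]$ as $n\to\infty$.

* Clusters with $\min\mathcal C>n/4$ contribute an exponentially small amount, by Eq. (C5).
* Clusters that meet $[1,n/4]$ and leave $[1,n/2]$ have diameter at least $n/(4k)$. They contribute an exponentially small amount, by Eq. (B1).
* The sum over the remaining clusters depends on $y$ only through an error $O(n\Lambda^{-n/2})$.

Thus $\log[Z_n(u)/Z_n(0)]\to F(u)$ exponentially fast, uniformly in $|u|\le2/\kappa$, for every small $y$.

The vectors $\Pi\Psi_y$ with small $y$ span the torus Hilbert space. Indeed, if $\psi$ is orthogonal to all of them, the analytic Fourier series $\sum_{q\in N^{-1}\mathbb Z}\overline{\psi(q)}\Psi_0(q)\mathbf e(-Nqy)$ vanishes on an interval, so $\psi=0$.

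By Eq. (C1), the functions $\mathcal V\mathcal L^2\Psi_y$ span the range of $\mathcal VE$. They are entire in $u$, by the Gaussian bound in $J$. The supremum over $|u|\le2/\kappa$ is therefore a norm on this finite-dimensional space. Consequently
$$\mathcal L^n\Psi_y=c_n(y)\,[E\psi_*+O(\theta^n)],\qquad\mathcal VE\psi_*=\Phi_0e^F\ \text{ for }|u|\le2/\kappa,\tag{C6}$$
with $\theta<1$, $c_n(y)\ne0$, and a nonzero state $\psi_*$ independent of $y$.

Applying $\mathcal L$ shows that $\mathcal U\psi_*=z\psi_*$ and $c_{n+1}/c_n=z+O(\theta^n)$. Since $\mathcal U$ is invertible, $z\ne0$, and $c_n/z^n$ converges. Hence $z^{-n}\mathcal U^n$ converges to an operator of rank one. The eigenvalue $z$ is thus simple, and all others have smaller modulus.

### 4. The eigenfunction as a sum along an orbit

**Lemma 3.** *There is a continuous function $B$ on $[-2/\kappa,2/\kappa]\times\Gamma$ such that, uniformly in $u$ as $k\to\infty$,*
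$$F(u)=S_k\varphi(X(u))+B\big(u,M^kX(u)\big)+o(1).\tag{C7}$$

*Proof.* Put $x'=M^kX(u)$. By Eq. (C5), the terms $F_j$ with $j>2k$ sum to $o(1)$. We claim that, uniformly in $k$ and $u$,
$$F_j(u)-\varphi(M^{-j}x')=O\big(e^{-j^{1/3}}\big),\qquad1\le j\le2k.\tag{C8}$$

Let $T=j^{1/3}$. By Eq. (B1), clusters with $\|\mathcal C\|>T$ contribute $O(e^{-T})$ to either term. Each remaining cluster has at most $T$ particles, diameter at most $2T/\eta$, and labels bounded by $e^T$. There are $e^{O(T^2)}$ of them.

On the helix, the sites of such a cluster are uniquely of the form $l=j+ik-t$ with $|i|+|t|\le2T/\eta\ll k$. The condition $l\ge j$ means $i\ge0$, with $t\le0$ if $i=0$. These clusters therefore correspond exactly to the clusters with $\|\mathcal C\|\le T$ in Eq. (11).

Insert Eqs. (6) and (C4) into Eq. (C3). Under this correspondence:

* the terms $G_{d\mp k}$ give the coupling between adjacent rows in Eq. (9);
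* the terms $\ell G$ and $K$, and the cross term between $m$ and $a$, give the couplings within a row;
* in row $0$, $\Lambda^{k-l}u\equiv\tilde q(M^{t-j}x')\pmod 1$, while in the other rows $\Lambda^{k-l}\le\Lambda^{t-j}$.

Every term neglected here contains one of the factors $N^{-1}$, $\Lambda^{-j/2}$, or $\Lambda^{-k/2+O(T)}$. Thus, for every subset $Y$ of the cluster,
$$W^u(Y)=W(Y)\,\mathbf e\Big(-\sum_{\text{row }0}m\,\tilde q(M^{t-j}x')\Big)+O\big(e^{O(T)}\Lambda^{-j/4}\big),$$
and the same holds at $u=0$ with trivial phase. All these weights have modulus at most one, and Eq. (10) has $e^{O(T^2)}$ terms with coefficients at most one. The total error is $O(e^{O(T^2)}\Lambda^{-j/4}+e^{-T})$, which proves Eq. (C8).

Next fix $j$ and the shape and labels of a cluster, and let $k\to\infty$. Its weight $w^0$ converges. For its sites in row $0$ the numbers $\alpha_l-\Lambda^{k-l}$ and $\alpha_l/N$ converge, and for its other sites $\alpha_l$ converges. The only oscillating factors are $\mathbf e(-m\Lambda^{k-l}u)=\mathbf e(-m\,\tilde q(M^{-l}x'))$ with fixed $l$. The uniform tail bound (B1) now gives $F_j(u)=B_j(u,x')+o(1)$ with a continuous function $B_j$.

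The curves $u\mapsto(u,M^kX(u))$ become dense as $k\to\infty$. Hence $B_j(u,x')-\varphi(M^{-j}x')$ obeys the bound (C8) for all $(u,x')$. Equation (C7) follows with
$$B(u,x')=\sum_{j\ge1}\big[B_j(u,x')-\varphi(M^{-j}x')\big]+\sum_{t<0}\varphi(M^tX(u)).$$
The last series converges uniformly because $\varphi$ is Hölder and $\varphi(x_0)=0$. ∎

### 5. The limit measure

Let $\psi$ be the normalized leading eigenfunction. Its decay rate is bounded because $r$ is bounded and has no zeros. Take any subsequence along which the rate converges to some $\gamma$ and $\psi$ converges to some probability measure $\mu$. It suffices to show that $\gamma=\gamma_*$ and $\mu=\mu_*$.

Conjugation by $\tilde{\mathcal U}$ acts on Weyl operators exactly as $M$ acts on Fourier modes, and $r(\hat q)$ commutes with each Weyl operator up to $O(1/N)$. The eigenvalue equation therefore gives $M_*(R\mu)=e^{-\gamma}\mu$, as in Ref. [4]. Let $\tilde\mu$ be the periodic lift of $\mu$ to the plane.

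*The limit of $E\psi$.* Put $\Theta=\mathbf e(Nsq^2/2)\,fg\psi$ on $N^{-1}\mathbb Z$. For real $\tau_1,\tau_2$, the definition of $E$ gives
$$\langle E\psi,\mathbf e(\tau_1\hat q)\mathbf e(\tau_2\hat p)E\psi\rangle=\sum_{n\in\mathbb Z}\Big[\int\mathbf e((\tau_1-n)q)\,g(q)\,g(q+\tfrac{\tau_2}N)\,dq\Big]\frac1N\sum_q\mathbf e\big(-\tau_2(q+\tfrac nN)\big)\overline{\Theta(q)}\,\Theta(q+\tfrac nN).$$
The bracket has Gaussian decay in $n$. The last factor is uniformly bounded and converges to the integral of $\mathbf e(n(sq+p)-\tau_2q)\,|fg|^2(q)$ against $\tilde\mu$ over $\mathbb R\times[0,1)$. Poisson summation in $n$ and conditional invariance show that the whole expression converges to
$$\int_{\mathbb R^2}\mathbf e(\tau_1q+\tau_2p)\,\omega\,d\tilde\mu,\qquad\omega(q,p)=e^{-\gamma}\,\frac{g(q)^2g(-p)^2}{\vartheta(-p)^2}>0 .$$

Let $\Phi=\mathcal VE\psi$, $I=(-1/\kappa,1/\kappa)$, and $\chi\in C_c^\infty(I)$. Fourier expansion of $\chi$ yields
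$$\int\chi(u)\,\overline{\Phi(u)}\,\Phi(u+\tau/N)\,du\longrightarrow\int\chi(u)\,\mathbf e(\tau v)\,\omega\,d\tilde\mu .\tag{C9}$$

*Dependence on the unstable coordinate.* We evaluate the left side of Eq. (C9) using Eqs. (C6) and (C7). Shifting $u$ by $\tau/N$ moves $x'=M^kX(u)$ by $\tau+o(1)$ in the unstable coordinate. Since $\varphi$ is Hölder, the resulting change of $S_k\varphi(X(u))=\sum_{j=1}^k\varphi(M^{-j}x')$ converges to a continuous function of $(x',\tau)$, uniformly for bounded $\tau$. Hence
$$\overline{\Phi(u)}\,\Phi(u+\tau/N)=C_k\,e^{S_k\phi_*(X(u))-kP(\phi_*)}\big[B'(u,x',\tau)+o(1)\big].$$
Here $C_k>0$ is a normalization, and $B'$ is continuous and strictly positive at $\tau=0$.

Apply Lemma 1 with $\phi_1=\phi_2=\phi_*$ and $n=n'=k/2$ on the segment $X(\bar I)$. It provides a measure $\nu$ of full support on $I$. The stable line is dense in $\Gamma$, so every open strip parallel to it covers the torus. The right side of Eq. (C9) is therefore positive for $\tau=0$ and nonzero $\chi\ge0$. It follows that $C_k$ has a finite positive limit, and
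$$\int\chi(u)\,\mathbf e(\tau v)\,\omega\,d\tilde\mu=\int\chi(u)\,\mathcal K(u,\tau)\,\nu(du)\tag{C10}$$
with a continuous kernel $\mathcal K$. Positivity of $\omega\tilde\mu$ gives $|\mathcal K(u,\tau)|\le\mathcal K(u,0)$.

Equation (C10) has the following consequence. *For every $\Xi\in C_c(I\times\mathbb R)$, the $u$-marginal of $\Xi\,\omega\tilde\mu$ has a continuous density with respect to $\nu$.* For smooth products $\Xi_1(u)\Xi_2(v)$ this follows by Fourier expansion of $\Xi_2$. The general case follows by uniform approximation, since the density is bounded by $\|\Xi\|_\infty\mathcal K(u,0)$.

*Identification of $\mu$.* Choose a nonnegative $\Xi_0\in C_c(I\times\mathbb R)$ whose $\mathbb Z^2$-translates sum to one. This is possible because the strip covers the torus. Let $R_n=\prod_{t=0}^{n-1}R\circ M^t$. For $A\in C(\Gamma)$, conditional invariance gives
$$e^{-n\gamma}\mu(A)=\int\Xi_0\,R_n\;A\circ M^n\,d\tilde\mu .$$

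The orbits of $x=(u,v)$ and $X(u)$ approach each other exponentially. On the support of $\Xi_0$, therefore, $R_n(x)/R_n(X(u))$ converges uniformly to a positive continuous function $H(u,v)$, and $A(M^nx)-A(M^nX(u))\to0$ uniformly.

Let $\varrho(u)\,\nu(du)$ be the $u$-marginal of $\Xi_0H\tilde\mu$. By the preceding step, applied to $\Xi=\Xi_0H/\omega$, the function $\varrho$ is continuous. It is also nonnegative, compactly supported, and not identically zero. We obtain
$$e^{-n\gamma}\mu(A)=\int\varrho(u)\,R_n(X(u))\big[A(M^nX(u))+o(1)\big]\,\nu(du).\tag{C11}$$

Finally, apply Lemma 1 on the same segment with $\phi_1=\phi_*+\log R$ and $\phi_2=\phi_*$. At fixed $n$, the first marginal converges to $e^{n\gamma_*}R_n\,\nu$ as $n'\to\infty$, by the definition of $\nu$. Since the joint limit exists, we may then let $n\to\infty$. Equation (C11) becomes
$$e^{n(\gamma_*-\gamma)}\mu(A)\longrightarrow c'\mu_*(A).$$
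The constant $c'$ does not depend on $A$, and it is positive by the support statement in Lemma 1. Taking $A=1$ gives $\gamma=\gamma_*$ and $c'=1$. Hence $\mu=\mu_*$. ∎

## References

[1] A. I. Shnirelman, Usp. Mat. Nauk **29**, 181 (1974).

[2] F. Faure, S. Nonnenmacher, and S. De Bièvre, "Scarred eigenstates for quantum cat maps of minimal periods," Commun. Math. Phys. **239**, 449 (2003).

[3] H. Cao and J. Wiersig, Rev. Mod. Phys. **87**, 61 (2015).

[4] S. Nonnenmacher and M. Rubin, "Resonant eigenstates for a quantized chaotic system," Nonlinearity **20**, 1387 (2007).

[5] M. F. Demers and L.-S. Young, Nonlinearity **19**, 377 (2006).

[6] J. P. Keating, M. Novaes, S. D. Prado, and M. Sieber, Phys. Rev. Lett. **97**, 150406 (2006).

[7] J. P. Keating, S. Nonnenmacher, M. Novaes, and M. Sieber, "On the resonance eigenstates of an open quantum baker map," Nonlinearity **21**, 2591 (2008).

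[8] S. Nonnenmacher and E. Schenck, Phys. Rev. E **78**, 045202(R) (2008).

[9] E. Schenck, "Weyl laws for partially open quantum maps," arXiv:0811.3134.

[10] S. Dyatlov and M. Jézéquel, "Semiclassical measures for higher dimensional quantum cat maps," arXiv:2108.10463.

[11] G. Rivière, "Delocalization of slowly damped eigenmodes on Anosov manifolds," arXiv:1109.1909.

[12] G. Casati, G. Maspero, and D. L. Shepelyansky, Physica D **131**, 311 (1999); S.-Y. Lee *et al.*, Phys. Rev. Lett. **93**, 164102 (2004).

[13] K. Clauß, E. G. Altmann, A. Bäcker, and R. Ketzmerick, "Structure of resonance eigenfunctions for chaotic systems with partial escape," Phys. Rev. E **100**, 052205 (2019), arXiv:1907.12870.

[14] K. Clauß and R. Ketzmerick, "Local random vector model for semiclassical fractal structure of chaotic resonance states," J. Phys. A **55**, 204006 (2022).

[15] R. Ketzmerick, F. Lorenz, and J. R. Schmidt, "Semiclassical limit of resonance states in chaotic scattering," Phys. Rev. Lett. **134**, 020404 (2025), arXiv:2408.17088.

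[16] J. H. Hannay and M. V. Berry, Physica D **1**, 267 (1980).

[17] I. Percival and F. Vivaldi, "A linear code for the sawtooth and cat maps," Physica D **27**, 373 (1987).

[18] H. A. Kramers and G. H. Wannier, Phys. Rev. **60**, 252 (1941).

[19] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Mathematics 470 (Springer, 1975).

[20] D. Ruelle, *Thermodynamic Formalism* (Addison-Wesley, 1978).

[21] S. Gouëzel and C. Liverani, arXiv:math/0606722; D. Parmenter and M. Pollicott, arXiv:2204.07991.

[22] A. Procacci and S. Yuhjtman, Lett. Math. Phys. **107**, 31 (2017).

[23] D. Ueltschi, "An improved tree-graph bound," arXiv:1705.05353.

[24] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
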